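\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HR}{\mathsf H_R}
\newcommand{\KR}{\mathcal K_R}
\newcommand{\KO}{\mathcal K_0}
\newcommand{\Std}{\mathsf{Std}}
\newcommand{\seq}[1]{{\Rightarrow #1}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ph}{Ph}
\setlist{nosep}

\title{Standard Completeness for Cyclic Involutive Residuated Chains
by a Uniform Gap Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

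\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wang's theorem that the hypersequent calculus
$\HR$ is strongly complete for cyclic involutive residuated chains on
$[0,1]$, and of the underlying representation theorem: every countable
chain in the class $\KR$ embeds into such a chain in the whole
signature. One explicit construction fills an arbitrary gap. We adjoin
two letters to the chain, define a set of words by two inequalities
evaluated in the old chain, and pass to the associated phase algebra.
No structure theory of the chain is needed. The proof uses only one of
the infinitely many history conditions, so $\KR$ is finitely
axiomatizable and $\HR$ needs only one history rule. The construction
preserves commutativity, and strong standard completeness of involutive
uninorm logic follows.
\end{abstract}

\section{Introduction}\label{sec:intro}

We reprove the strong standard completeness of the hypersequent calculus
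$\HR$, established by Wang~\cite{Wang}. The theorem says that a
hypersequent is derivable from a theory exactly when it follows from
that theory in all cyclic involutive residuated chains on $[0,1]$.
The theory may be infinite, the product may be noncommutative, and the
unit $e$ may differ from the dualizer $d$.

The difficulty lies in an algebraic statement. The chain models of
$\HR$ form a class $\KR$, defined by unit cyclicity and an infinite
family of history conditions, and each countable member of $\KR$ must be
embedded into a chain on $[0,1]$. We obtain this
(Theorem~\ref{thm:representation}) by iterating a single construction,
which puts a new point between two adjacent elements
(Theorem~\ref{thm:gap}). Strong standard completeness and density
elimination follow in Section~\ref{sec:logic}, and
Section~\ref{sec:iul} treats involutive uninorm logic (IUL). We also find
that one history condition implies all the others
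(Corollary~\ref{cor:finite}).

On the proof-theoretic side, Metcalfe and Montagna~\cite{MM} derived
standard completeness of uninorm logic from elimination of the density
rule, and Ciabattoni and Metcalfe~\cite{CM} eliminated that rule by
substituting for its fresh variable. Wang's density-elimination argument
for IUL~\cite{Wang2019} has recently been revised~\cite{WangRevised} and
simplified~\cite{WangSimplified}, and a noncommutative calculus without
involution is treated in~\cite{WangPseudo}. These proofs trace labelled
occurrences through derivations. They do not cover $\HR$.

On the algebraic side, the method of first making a chain dense and then
completing it goes back to Jenei and Montagna~\cite{JM}. Unit cyclicity
is necessary for a dense extension to exist~\cite{MT}. Baldi and
Terui~\cite{BT} and Galatos and Hor\v{c}\'ik~\cite{GH} fill one gap at a
time, by adjoining a letter to the monoid and forming an algebra of
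closed sets. We follow their plan, using the phase spaces of
Girard~\cite{Girard} in Yetter's cyclic form~\cite{Yetter} so that the
extension is involutive. Jenei~\cite{Jenei} densified commutative
involutive chains with $e=d$ by means of a group representation.

To our knowledge, \cite{Wang} contains the only earlier proof of the
full theorem. It decomposes a chain along a central idempotent, treats
the resulting pieces by different constructions, and glues the results.
Table~\ref{tab:comparison} compares the two proofs. Two ideas from
\cite[Section~5]{Wang} remain essential here. One is the equation
$(u\backslash e)ub=b$ as a test of whether $u$ acts on the gap below $b$
without collapsing it. The other is that, at suitable gaps, an element
and its negation cannot both pass this test. They reappear as tightness
and as Lemma~\ref{lem:active}. The routine logical arguments also follow
\cite{Wang}, as indicated where they occur. We include their proofs and
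assume no result of that paper.

\begin{table}[tbp]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.17\textwidth}
>{\raggedright\arraybackslash}p{.44\textwidth}
>{\raggedright\arraybackslash}p{.31\textwidth}@{}}
\hline
Aspect & Proof in \cite{Wang} & This proof\\
\hline
Constructions & Odd, lower, upper invertible and upper idempotent
cases, with gluing & One set of words for each gap\\
Preparation & Canonical and filter completions, elementary substructures,
lexicographic products & None\\
Associativity & Verified for each construction & Inherited from a free
monoid\\
Invariants & All histories, support groups, attained maxima &
Two quasi-identities\\
\hline
\end{tabular}
\caption{The two proofs of the representation theorem.}
\label{tab:comparison}
\end{table}

In outline, let $a<b$ be adjacent. We take a letter $X$ for a point in
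this gap and a letter $Y$ for a point in the negated gap, and we decide
which words are to be at most $d$. Any decision invariant under rotation
yields a cyclic involutive residuated lattice. The work is to obtain a
cut property, which preserves the old involution, and a linearity
property, which makes the new algebra a chain. Definition~\ref{def:D}
gives a decision with both properties. The new argument occupies
Sections~\ref{sec:ideal} and~\ref{sec:gap}.

\section{The calculus and the history conditions}\label{sec:calculus}

Throughout, a \emph{chain} is a cyclic involutive residuated chain. This
is a totally ordered monoid $(L,\cdot,e)$ with residuals,
\[
 xy\le z\iff y\le x\backslash z\iff x\le z/y,
\]
and an element $d$ for which $x':=x\backslash d=d/x$ satisfies $x''=x$.
Then $e'=d$ and
\begin{equation}\label{eq:cyclic}
 xy\le d\iff y\le x'\iff yx\le d,\qquad
 x\backslash y=(y'x)',\qquad y/x=(xy')'.
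\end{equation}
In particular a product may be rotated when it is compared with $d$.
Put $x+y=(x'y')'$. An embedding is \emph{full} if it preserves
$\wedge,\vee,\cdot,\backslash,/,{}',e,d$. By \eqref{eq:cyclic}, every order
embedding that preserves $\cdot$, $'$ and $e$ is full. A chain is
\emph{standard} if its ordered set is $[0,1]$, and $\Std$ is the class of
standard chains.

We recall the calculus from \cite{Wang}. Formulas are generated by
$\cdot,+,\wedge,\vee$ from $e$, $d$, countably many variables and their
formal duals. The formula $A'$ arises from $A$ by interchanging each
variable with its dual, $e$ with $d$, $\cdot$ with $+$, and $\wedge$ with
$\vee$, keeping the order of arguments. A sequent $\seq\Gamma$ consists of
a finite, possibly empty, list of formulas. A hypersequent is a finite
multiset of sequents. For $w\in\{S,T\}^*$, with $\epsilon$ the empty
word, define closed formulas by
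\[
 c_\epsilon=h_\epsilon=e,\qquad
 (c_{wS},h_{wS})=(dc_w,\,e+h_w),\qquad
 (c_{wT},h_{wT})=(e+c_w,\,dh_w).
\]
The calculus $\HR$ has the axioms $\seq{A,A'}$ (Id) and $\seq e$ (Unit)
and the following rules, where $G,H,J$ are hypersequents, $E$ is a
sequent and $w\in\{S,T\}^*$:
\begin{gather*}
 \frac{G\mid\seq{A,\Gamma}\qquad H\mid\seq{B,\Delta}}
      {G\mid H\mid\seq{AB,\Gamma,\Delta}}\,(\cdot)\qquad
 \frac{G\mid\seq{\Gamma,A,B,\Delta}}{G\mid\seq{\Gamma,A+B,\Delta}}\,(+)\qquad
 \frac{G\mid\seq{\Gamma,\Delta}}{G\mid\seq{\Gamma,d,\Delta}}\,(d)\\[6pt]
 \frac{G\mid\seq{\Gamma,A,\Delta}\qquad G\mid\seq{\Gamma,B,\Delta}}
      {G\mid\seq{\Gamma,A\wedge B,\Delta}}\,(\wedge)\qquad
 \frac{G\mid\seq{\Gamma,A_i,\Delta}}
      {G\mid\seq{\Gamma,A_1\vee A_2,\Delta}}\,(\vee_i)\\[6pt]
 \frac{G}{G\mid E}\,\mathrm{EW}\qquad
 \frac{G\mid E\mid E}{G\mid E}\,\mathrm{EC}\qquad
 \frac{G\mid\seq{\Gamma,\Delta}}{G\mid\seq{\Delta,\Gamma}}\,\mathrm{Cyc}\qquad
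 \frac{G\mid\seq{\Gamma,\Delta,e}}{G\mid\seq{\Delta,\Gamma,e}}\,\mathrm{WCM}\\[6pt]
 \frac{G\mid\seq{\Gamma_1,\Gamma_2}\qquad H\mid\seq{\Delta_1,\Delta_2}}
      {G\mid H\mid\seq{\Gamma_1,\Delta_2}\mid\seq{\Delta_1,\Gamma_2}}\,\mathrm{COM}\qquad
 \frac{G\mid\seq{\Gamma,A}\qquad H\mid\seq{A',\Delta}}
      {G\mid H\mid\seq{\Gamma,\Delta}}\,\mathrm{Cut}\\[6pt]
 \frac{G\mid\seq{c_w,\Sigma,\Pi}\qquad H\mid\seq{h_w,\Omega,\Lambda}\qquad
       J\mid\seq{\Gamma,\Delta}}
      {G\mid H\mid J\mid\seq{\Pi,\Sigma,\Gamma,\Lambda,\Omega,\Delta}}\,R_w
\end{gather*}
For a set $\Theta$ of formulas, $\Theta\vdash_{\HR}H$ means that $H$ has a
finite derivation whose leaves are axioms or sequents $\seq A$ with
$A\in\Theta$.

Given a valuation in a chain, let $\Gamma^\sharp$ be the value of
$A_1'\cdots A_n'$ for $\Gamma=A_1,\dots,A_n$, the empty product being $e$.
The sequent $\seq\Gamma$ is true if $\Gamma^\sharp\le d$, and a
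hypersequent is true if one of its sequents is. Thus $\seq A$ is true when
$e\le A$. We write $\Theta\models_{\Std}H$ if $H$ is true under every
valuation in a standard chain that makes $\seq A$ true for all
$A\in\Theta$.

The class $\KR$ consists of the chains that satisfy \emph{unit cyclicity}
and, for each $w\in\{S,T\}^*$, the \emph{history condition}:
\begin{gather}
 xy\le e\ \Longrightarrow\ yx\le e,\tag{U}\label{eq:U}\\
 xy\le c_w,\ \ uv\le h_w\ \Longrightarrow\ yxzvu\le z.
 \tag{H$_w$}\label{eq:H}
\end{gather}
Condition \eqref{eq:U} states that $x\backslash e=e/x$, that is,
$(dx)'=(xd)'$. So it holds exactly when $d$ is central. In that case
$e+x=d\backslash x$, and we write $x^-=x\backslash e=e/x$. The map
$x\mapsto x^-$ is antitone, and
\begin{equation}\label{eq:minus}
 xx^-\le e,\qquad x^-x\le e,\qquad y^-x^-\le(xy)^-,\qquad (x^-)'=xd.
\end{equation}

The next two proofs are those of \cite[Section~2]{Wang}.

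\begin{lemma}[Dense chains]\label{lem:dense}
A densely ordered chain satisfies \eqref{eq:U} and every \eqref{eq:H}.
\end{lemma}
\begin{proof}
Suppose that $xytuv\le t$ for all $t$. We claim that $yxzvu\le z$ for all
$z$. Otherwise there is $t$ with $(y\backslash z)/u<t<xzv$. Then $ytu>z$,
so $t\ge x(ytu)v\ge xzv>t$, which is absurd.

The case $u=v=z=e$ gives \eqref{eq:U}. As $d$ is central and
$d(d\backslash x)\le x$, both $c_{wS}\,t\,h_{wS}$ and $c_{wT}\,t\,h_{wT}$ are
at most $c_wth_w$. By induction $c_wth_w\le t$ for all $w$ and $t$, and the
claim gives \eqref{eq:H}.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $\Theta\vdash_{\HR}H$, then $\Theta\models_{\Std}H$.
\end{theorem}
\begin{proof}
Fix a valuation in a standard chain, which lies in $\KR$ by
Lemma~\ref{lem:dense}. We show that each rule preserves truth, and may
assume that its side hypersequents are false. A sequent $\seq{A,\Gamma}$
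is true exactly when $\Gamma^\sharp\le A$. Together with \eqref{eq:cyclic}
this settles Id, Unit, Cyc, $(\cdot)$ and Cut. The rules $(+)$ and $(d)$ do
not change the relevant product, and $(\vee_i)$ does not increase it. For
$(\wedge)$, the value of $A\wedge B$ is that of $A$ or of $B$. The rules EW
and EC are clear. In COM, the first conclusion is true if
$\Delta_2^\sharp\le\Gamma_2^\sharp$, and the second is true otherwise.
Since $xd\le d$ means $x\le e$, WCM is \eqref{eq:U}. In $R_w$, the first two
premises and \eqref{eq:H} give
$\Pi^\sharp\Sigma^\sharp\Gamma^\sharp\Lambda^\sharp\Omega^\sharp\le\Gamma^\sharp$,
so the third premise gives the conclusion.
\end{proof}

\section{Phase chains and completion}\label{sec:phase}

One standard construction will supply the countermodels, the completion
and the gap insertion. Let $W$ be a monoid with unit $\epsilon$. A set
$D\subseteq W$ is \emph{cyclic} if $\alpha\beta\in D$ implies
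$\beta\alpha\in D$, and \emph{linear} if
\[
 \alpha_1\beta_1\in D,\ \ \alpha_2\beta_2\in D\quad\Longrightarrow\quad
 \alpha_1\beta_2\in D\ \text{ or }\ \alpha_2\beta_1\in D.
\]
For $P\subseteq W$ put
$P^\perp=\{\beta:\alpha\beta\in D\text{ for all }\alpha\in P\}$. Let
$\Ph(W,D)$ be the collection of sets with $P=P^{\perp\perp}$. We abbreviate
$\{\alpha\}^\perp$ to $\alpha^\perp$ and $\{\alpha\}^{\perp\perp}$ to
$\cl\alpha$.

\begin{lemma}[Phase chains; cf.\ \cite{Girard,Yetter}]\label{lem:phase}
If $D$ is cyclic and linear, then $\Ph(W,D)$ is a chain under inclusion,
with product $P\circ Q=(PQ)^{\perp\perp}$, unit $\cl\epsilon$, dualizer $D$
and involution $P'=P^\perp$. For arbitrary $P,Q\subseteq W$,
\[
 P^{\perp\perp}\circ Q^{\perp\perp}=(PQ)^{\perp\perp},\qquad
 P^{\perp\perp}\subseteq D\iff P\subseteq D.
\]
\end{lemma}
\begin{proof}
The relation $\alpha\beta\in D$ is symmetric. Hence $P\mapsto P^{\perp\perp}$
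is a closure operator, the closed sets are those of the form $P^\perp$, and
$\perp$ is an antitone involution on them. The set $D=\epsilon^\perp$ is
closed. By cyclicity,
\[
 PQU\subseteq D\iff P\subseteq(QU)^\perp\iff Q\subseteq(UP)^\perp .
\]
So $(PQ)^\perp$ is unchanged when $P$ or $Q$ is replaced by its closure.
This gives the product formula, and with it the monoid laws. For closed
$U$ we also get
\[
 P\circ Q\subseteq U\iff PQU^\perp\subseteq D\iff
 P\subseteq(QU^\perp)^\perp\iff Q\subseteq(U^\perp P)^\perp .
\]
Thus both residuals exist. Those of $P$ into $D$ equal $P^\perp$, because
$PQ\subseteq D$ and $QP\subseteq D$ both mean $Q\subseteq P^\perp$.

Suppose that closed sets $P,Q$ have elements $\alpha_1\in P\setminus Q$ and
$\alpha_2\in Q\setminus P$. Choose $\beta_2\in Q^\perp$ with
$\alpha_1\beta_2\notin D$ and $\beta_1\in P^\perp$ with
$\alpha_2\beta_1\notin D$. These four elements violate linearity.
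\end{proof}

\begin{corollary}[Completion of a dense chain]\label{cor:completion}
A countable densely ordered chain $L$ with more than one element embeds
fully into a standard chain.
\end{corollary}
\begin{proof}
Take $W=L$ and $D=\{x:x\le d\}$. This set is cyclic, and it is linear
because $\beta_1$ and $\beta_2$ are comparable. Here $x^\perp=\{y:y\le x'\}$
and $\cl x=\{y:y\le x\}$, so $x\mapsto\cl x$ is a full embedding. The closed
sets are the intersections of principal downsets, so they form the
Dedekind--MacNeille completion of $L$. By Cantor's theorem $L$ is
order-isomorphic to $\mathbb Q\cap(0,1)$ with zero, one or two endpoints
added. Its completion is therefore order-isomorphic to $[0,1]$.
\end{proof}

\subsection{Countable countermodels}

The first step below is the continuation argument of
\cite[Appendix~A]{Wang}. Lemma~\ref{lem:phase} then replaces the
verification of a Lindenbaum algebra.

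\begin{theorem}[Countable countermodels]\label{thm:countermodel}
If $\Theta\nvdash_{\HR}H$, then some valuation in a countable member of
$\KR$ makes $\seq A$ true for all $A\in\Theta$ and makes $H$ false.
\end{theorem}
\begin{proof}
Derivations are finite, so Zorn's lemma gives a maximal set
$\mathcal T\supseteq\{\seq A:A\in\Theta\}$ of sequents such that $H$ is not
derivable with the members of $\mathcal T$ as extra leaves.

If $E\notin\mathcal T$ and $\mathcal T\vdash G\mid E$, then
$\mathcal T\vdash G\mid H$. Indeed, add $G$ to every node of a derivation of
$H$ from $\mathcal T\cup\{E\}$. The new leaves are derivable by hypothesis
or by EW, and each inference remains correct once EC removes the repeated
copies of $G$. Now suppose that $\mathcal T\vdash E_1\mid E_2$ with
$E_1,E_2\notin\mathcal T$. Applying this twice gives
$\mathcal T\vdash H\mid H$, and EC gives a contradiction. Hence
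$\mathcal T\vdash E_1\mid E_2$ implies $E_1\in\mathcal T$ or
$E_2\in\mathcal T$. In particular, by EW, $\mathcal T$ contains every
sequent derivable from it.

Let $W$ be the free monoid on the formulas and
$D=\{\Gamma:(\seq\Gamma)\in\mathcal T\}$. By Cyc and COM, $D$ is cyclic and
linear. Put $v(A)=A^\perp\in\Ph(W,D)$. Id gives $\cl A\subseteq v(A')$ and
Cut gives the converse, so $v(A')=\cl A=v(A)'$. Next,
\[
 v(A+B)=(A,B)^\perp=v(A)+v(B),\qquad v(d)=D,\qquad
 v(A\wedge B)=v(A)\cap v(B).
\]
In each case the rule for the connective gives $\supseteq$. For
$\subseteq$, use respectively the sequent $\seq{(A+B)',A,B}$, obtained by
$(\cdot)$ from two axioms; the axiom $\seq{d'}$; and the inclusions
$v(A'),v(B')\subseteq v((A\wedge B)')$ given by $(\vee_i)$. The remaining
connectives follow by involution. So $v$ is a valuation, and its image $C$
is a countable subalgebra.

Since $\Gamma^\sharp=\cl\Gamma$, a sequent is true under $v$ exactly when it
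belongs to $\mathcal T$. Thus the assumptions are true, and $H$ is false by
EW. The true sequents are closed under WCM and $R_w$. Applying WCM to
$\seq{A',B',e}$ gives \eqref{eq:U} in $C$. Applying $R_w$ to
$\seq{c_w,A',B'}$, $\seq{h_w,U',V'}$ and $\seq{Z',Z}$ yields
$\seq{B',A',Z',V',U',Z}$, which gives \eqref{eq:H} in $C$.
\end{proof}

\section{One history condition and the fixed ideal}\label{sec:ideal}

In a chain satisfying \eqref{eq:U}, put
\[
 \delta=d^-=(d^2)',\qquad k=d\delta=\delta d\le e .
\]

\begin{definition}[The reduced class]\label{def:K0}
Let $\KO$ be the class of chains that satisfy \eqref{eq:U} and
\begin{equation}
 xyk\le d\ \Longrightarrow\ yxk^2\le d.\tag{K}\label{eq:K}
\end{equation}
\end{definition}

This class is closed under subalgebras and unions of increasing sequences.
It contains every commutative chain, since $k^2\le k$.

\begin{lemma}[One history suffices]\label{lem:one-history}
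Conditions \eqref{eq:U} and \textup{(H$_{SST}$)} imply \eqref{eq:K}. Hence
$\KR\subseteq\KO$.
\end{lemma}
\begin{proof}
Using $e+x=d\backslash x$ we compute $c_{SST}=d\backslash d^2=k'$ and
$h_{SST}=d(d^2)^-$. If $xyk\le d$, then $xy\le c_{SST}$. Apply
(H$_{SST}$) with $u=h_{SST}$, $v=e$ and $z=d$ to get
$yx\,d^2(d^2)^-\le d$. Finally $k^2=d^2\delta^2\le d^2(d^2)^-$ by
\eqref{eq:minus}.
\end{proof}

The purpose of \eqref{eq:K} is to provide an ideal on which $\delta$
behaves as a central inverse of $d$.

\begin{lemma}[The fixed ideal]\label{lem:ideal}
Let $L\in\KO$ and $F=\{x\in L:kx=x\}$. Then $F=\{x\in L:xk=x\}$, and hence
$LFL\subseteq F$. If $u\in F$ or $v\in F$, then
\[
 u\delta v=uv\delta,\qquad uk^-v=uv.
\]
\end{lemma}
\begin{proof}
For $y=(xk)'$ we have $yxk\le d$, so $xyk^2\le d$ by \eqref{eq:K}. After
rotation this says $k^2x\le xk$. For $y=(kx)'$ we have $xyk\le d$, so
$yxk^2\le d$, which says $xk^2\le kx$. Since $k\le e$, these two
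inequalities show that $kx=x$ if and only if $xk=x$.

Let $x\in F$. Then $\delta x=\delta xd\delta=kx\delta=x\delta$. Also
$e\le k^-$, so $x\le k^-x=k^-kx\le x$, and likewise $xk^-=x$. Apply these
equations to $v$, or to $u$ and $uv$.
\end{proof}

\section{Gap insertion by marked words}\label{sec:gap}

Fix $L\in\KO$ and adjacent elements $a<b$ of $L$. Put $c=a'$, so that
$b'<c$ are adjacent too. Let $W$ be the free monoid on letters $[x]$, one
for each $x\in L$, and two further letters $X$ and $Y$. The symbol $Z$
always stands for $X$ or $Y$. Set
\[
 \overline{[x]}=x,\qquad \bar X=\tilde Y=b,\qquad \bar Y=\tilde X=c .
\]
The \emph{value} $\bar\omega\in L$ of a word $\omega$ is the product of the
values $\bar\ell$ of its letters $\ell$. By adjacency, for every $x\in L$,
\begin{equation}\label{eq:gap}
 x\tilde Z>d\iff\bar Z\le x,\qquad\quad x\bar Z>d\iff\tilde Z\le x .
\end{equation}
In particular $kb=b\iff kbc>d\iff ckb>d\iff ck=c$. So $F$ contains both
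of $b,c$ or neither. We call the gap \emph{fixed} if $b,c\in F$.

\subsection{Certificates}

A \emph{marking} of a word selects some of its occurrences of $X$ and $Y$.
The \emph{covalue} $\omega^\circ\in L$ of a marked word is obtained by
replacing each marked letter $Z$ by $\tilde Z$ and each unmarked letter
$\ell$ by $(\bar\ell)^-$, and multiplying in reverse order. Thus
$(\alpha\beta)^\circ=\beta^\circ\alpha^\circ$.

\begin{definition}[The words below the dualizer]\label{def:D}
A marking with $n$ marks is \emph{permitted} if $n=2$, or if $n>2$ and the
gap is fixed. A \emph{certificate} for $\omega$ is a permitted marking such
that
\[
 \omega^\circ\delta^{\,n-2}>d .
\]
Let $D$ be the set of words $\omega$ such that $\bar\omega\le d$ or $\omega$
has a certificate.
\end{definition}

Informally, $\omega^\circ$ estimates an inverse of $\omega$ up to a power
of $d$. A word is declared small if its value is small or its inverse is
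large.

If $n>2$, then $\omega^\circ$ has a factor $\tilde Z\in F$, and
Lemma~\ref{lem:ideal} lets us move the factors $\delta$ to any position.
Certificates are therefore invariant under rotation, and \emph{$D$ is
cyclic}.

\begin{example}[The two-element chain]
Let $L=\{0<1\}$ with $d=0$ and $e=1$. Then $b=c=1$ and $k=0$, so the gap is
not fixed, and all covalues equal $1$. A word lies in $D$ when it contains
$[0]$ or at least two occurrences of new letters. The closed sets are
$D\subset X^\perp\subset W$, and they form the three-element
\L ukasiewicz chain.
\end{example}

We first show that a run of unmarked letters matters only through its
value. Rotate a word with a permitted marking into the form
$\tau_1Z_1\cdots\tau_nZ_n$, where $Z_1,\dots,Z_n$ are the marked letters.
The possibly empty words $\tau_i$ are its \emph{blocks}; put
$t_i=\bar\tau_i$. The marking is a \emph{weak certificate} if
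\begin{equation}\label{eq:weak}
 \tilde Z_nt_n^-\cdots\tilde Z_2t_2^-\,\tilde Z_1t_1^-\,\delta^{\,n-2}>d,
\end{equation}
and it is \emph{tight} if $\tilde Z_it_i^-t_i=\tilde Z_i$ for all $i$.
Neither condition depends on the chosen rotation.

\begin{lemma}[Tight certificates]\label{lem:tight}
Every certificate is a weak certificate. If $\bar\omega>d$ and $\omega$ has
a weak certificate, then $\omega$ has a tight certificate.
\end{lemma}
\begin{proof}
Let the letters of a block $\tau$ have values $u_1,\dots,u_l$ with $l\ge1$,
and let $t=u_1\cdots u_l$. Rotating $tt^-\le e$ by \eqref{eq:U} gives
$u_i^-\ge u_{i+1}\cdots u_l\,t^-u_1\cdots u_{i-1}$. Multiply these
inequalities in the order $i=l,\dots,1$. With \eqref{eq:minus} we obtain
\[
 (t^-t)^{l-1}t^-\le\tau^\circ\le t^- .
\]
For an empty block, $\tau^\circ=t^-=e$. The upper bound proves the first
assertion. The lower bound shows that a tight weak certificate is a
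certificate.

Now let $\bar\omega>d$ and take a weak certificate with the fewest marks.
Suppose it is not tight. After rotation,
$\tilde Z_1t_1^-t_1<\tilde Z_1$. Put $s=t_1\bar Z_1$. By \eqref{eq:gap} we
have $\tilde Z_1t_1^-s\le d$, that is,
\[
 \tilde Z_1t_1^-\le s'.
\]
If $n=2$, then \eqref{eq:weak} gives $t_2^-s'\tilde Z_2>d$, so
$\bar Z_2\le t_2^-s'$ by \eqref{eq:gap}. Hence $st_2\bar Z_2\le ss'\le d$,
contrary to $\bar\omega>d$. If $n>2$, note that $s'\delta\le s^-$, because
$ss'\delta\le d\delta\le e$. Therefore
\[
 t_2^-\,\tilde Z_1t_1^-\,\delta\le t_2^-s^-\le(st_2)^- .
\]
Removing the mark from $Z_1$ creates the block $\tau_1Z_1\tau_2$, of value
$st_2$. By the last inequality it leaves a weak certificate with $n-1$
marks, contrary to minimality.
\end{proof}

\begin{corollary}[Replacement]\label{cor:replace}
A word $\omega$ lies in $D$ if and only if $\bar\omega\le d$ or $\omega$ has
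a weak certificate. Consequently:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\bar\alpha\le z$ and $[z]\beta\in D$, then $\alpha\beta\in D$;
\item if $\alpha$ contains neither $X$ nor $Y$, then
$\alpha^\perp=[\bar\alpha]^\perp$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:tight}. For (a) and (b),
keep the marks in $\beta$ and leave $\alpha$ unmarked. The left side of
\eqref{eq:weak} depends on the blocks only through their values, and it is
antitone in each value.
\end{proof}

\subsection{Active elements and the cut property}

Call $z\in L$ \emph{active} if $\tilde Zt^-t=\tilde Z$ for some $Z$ and some
$t=uzv$ with $u,v\in L$. The unit is active, and so is each factor of an
active element. By Lemma~\ref{lem:tight},
\begin{equation}\label{eq:occurs}
 \text{if }\omega\in D,\ \bar\omega>d\text{ and }[z]\text{ occurs in }\omega,
 \text{ then }z\text{ is active.}
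\end{equation}
The next lemma adapts the argument of
\cite[Lemmas~5.5--5.6 and Theorem~5.7]{Wang}.

\begin{lemma}[Complementary active elements]\label{lem:active}
If $z$ and $z'$ are both active, then the gap is fixed.
\end{lemma}
\begin{proof}
Suppose that $b,c\notin F$. Let $t=uzv$ and $Z$ witness that $z$ is active,
and put $y=\tilde Zt^-u$. Then $yzv=\tilde Z$, so neither $y$ nor $yz$ lies
in the ideal $F$. By \eqref{eq:U} we have $vt^-u\le z^-$, whence
\[
 y\ge yzz^-\ge yzvt^-u=y .
\]
Thus $y(zz^-)=y$ and $(yz)(z^-z)=yz$. So each of $zz^-$ and $z^-z$ fixes,
by right multiplication, some element outside $F$. The same holds for $z'$.

Put $f=z^-z$ and $g=z'(z')^-$. From $z'(z')^-d\le d$ we get
$(z')^-d\le z$. Hence $z^-(z')^-d\le e$, that is, $z^-(z')^-\le\delta$.
As $zz'\le d$ and $d$ is central, $fg\le d\,z^-(z')^-\le k$. Let
$m=\min(f,g)$ and choose $x\notin F$ with $xm=x$. Then
$x=xm^2\le xfg\le xk\le x$. So $x\in F$, a contradiction.
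\end{proof}

A \emph{shadow} of a word $\alpha$ is an element $\alpha^\circ\delta^{\,m-1}$
of $L$ arising from a marking of $\alpha$ with $m$ marks, where $m=1$, or
$m>1$ and the gap is fixed. It serves as an estimate for the negation of
$\alpha$.

\begin{lemma}[Shadows]\label{lem:shadow}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The word $\alpha\beta$ has a certificate with marks in both $\alpha$ and
$\beta$ if and only if there are shadows $r$ of $\alpha$ and $s$ of $\beta$
with $sr>d$.
\item If $\alpha$ has a shadow $r>z$, then $\alpha[z]\in D$.
\item If the gap is fixed and $\alpha[z]$ has a certificate, then $\alpha$ has
a shadow $r>z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For shadows with $m$ marks in $\alpha$ and $l$ marks in $\beta$,
Lemma~\ref{lem:ideal} gives $sr=(\alpha\beta)^\circ\delta^{\,m+l-2}$. This
proves (a).

Consider a shadow $r$ of $\alpha$ with $m\ge2$ marks. The gap is then fixed,
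$r\in F$, and $rd=\alpha^\circ\delta^{\,m-2}$. So the same marks form a
certificate for $\alpha[z]$ exactly when $z^-rd>d$. Now
\[
 z^-rd\le d\iff rd\le zd\iff r\le z .
\]
The first equivalence uses $(z^-)'=zd$. For the second, multiplying
$rd\le zd$ by $\delta$ gives $r=rk\le zk\le z$. This proves (c), and (b) for
$m\ge2$.

Finally let $m=1$, and let $u$ and $v$ be the values of the parts of $\alpha$
before and after the marked letter $Z$. Then $z<r\le v^-\tilde Zu^-$, so
$u^-z'v^-\tilde Z>d$. By \eqref{eq:gap}, $\bar Z\le u^-z'v^-$. Hence
$\bar\alpha=u\bar Zv\le z'$, and the value of $\alpha[z]$ is at most $d$.
\end{proof}

\begin{lemma}[Cut]\label{lem:cut}
If $\alpha[z']\in D$ and $\beta[z]\in D$, then $\alpha\beta\in D$.
\end{lemma}
\begin{proof}
If $\bar\alpha\le z$ or $\bar\beta\le z'$, use
Corollary~\ref{cor:replace}(a) and cyclicity. Otherwise both given words have
value above $d$, so both have certificates. By \eqref{eq:occurs}, $z$ and $z'$
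are active, and by Lemma~\ref{lem:active} the gap is fixed.
Lemma~\ref{lem:shadow}(c) gives shadows $r>z'$ of $\alpha$ and $s>z$ of
$\beta$. Then $sr\ge zr>d$, and Lemma~\ref{lem:shadow}(a) applies.
\end{proof}

\subsection{Linearity and the extended chain}

\begin{lemma}[Linearity]\label{lem:linear}
The set $D$ is linear.
\end{lemma}
\begin{proof}
Every pair $(\alpha,\beta)$ with $\alpha\beta\in D$ has one of two types:
\begin{enumerate}[label=(\Roman*)]
\item $\alpha[z']\in D$ and $\beta[z]\in D$ for some $z\in L$;
\item $sr>d$ for some shadows $r$ of $\alpha$ and $s$ of $\beta$.
\end{enumerate}
Indeed, if $\bar\alpha\bar\beta\le d$, or if some certificate has no mark in
$\alpha$, then (I) holds with $z=\bar\alpha$ by the first assertion of
Corollary~\ref{cor:replace}. If some certificate has no mark in $\beta$,
take $z=(\bar\beta)'$. In the remaining case Lemma~\ref{lem:shadow}(a) gives
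(II).

Let $\alpha_1\beta_1,\alpha_2\beta_2\in D$, and index the witnesses in the
same way. Up to interchanging the indices there are three cases.

Suppose both pairs have type (I) and $z_1\le z_2$. Then $\beta_2[z_1]\in D$
by Corollary~\ref{cor:replace}(a), so $\alpha_1\beta_2\in D$ by
Lemma~\ref{lem:cut}.

Suppose both have type (II) and $r_1\ge r_2$. Then $s_2r_1\ge s_2r_2>d$, so
$\alpha_1\beta_2\in D$ by Lemma~\ref{lem:shadow}(a).

Suppose the first has type (I) and the second has type (II). Since
$s_2r_2>d\ge z_1z_1'$, we have $s_2>z_1$ or $r_2>z_1'$. By
Lemma~\ref{lem:shadow}(b), $\beta_2[z_1]\in D$ or $\alpha_2[z_1']\in D$.
Lemma~\ref{lem:cut} gives $\alpha_1\beta_2\in D$ or $\alpha_2\beta_1\in D$,
respectively.
\end{proof}

\begin{lemma}[Preservation of the two conditions]\label{lem:preserve}
If $\alpha\beta[d]\in D$, then $\beta\alpha[d]\in D$. If
$\alpha\beta[k]\in D$, then $\beta\alpha[k][k]\in D$.
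\end{lemma}
\begin{proof}
If the given word has value at most $d$, use \eqref{eq:U} or \eqref{eq:K} in
$L$. Otherwise it has a certificate, say with $n$ marks. In both cases $d$ is
active, by \eqref{eq:occurs} and $k=d\delta$. So is $d'=e$, and therefore
the gap is fixed. By Lemma~\ref{lem:ideal} we may now move the covalue
$\delta$ of $[d]$ and delete the covalue $k^-$ of $[k]$. The certificate
inequality becomes $\beta^\circ\alpha^\circ\delta^{\,i}>d$, with $i=n-1$ in
the first case and $i=n-2$ in the second. The same marks certify the required
word if $\alpha^\circ\beta^\circ\delta^{\,i}>d$. This follows by rotating and
moving $\delta^{\,i}$.
\end{proof}

\begin{theorem}[Gap insertion]\label{thm:gap}
Let $a<b$ be adjacent in $L\in\KO$. There is a full embedding $j$ of $L$
into some $M\in\KO$ that has an element strictly between $j(a)$ and $j(b)$.
The chain $M$ can be chosen countable if $L$ is countable, and at the same
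time commutative if $L$ is commutative.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:phase} and~\ref{lem:linear}, $M=\Ph(W,D)$ is a chain. Put
$j(x)=\cl{[x]}$. Corollary~\ref{cor:replace}(b), applied to $[x][y]$ and to
the empty word, shows that $j$ preserves the product and the unit. Since
$[z][z']\in D$, we have $j(z')\subseteq[z]^\perp$, and Lemma~\ref{lem:cut} is
the reverse inclusion. So $j(z')=j(z)'$. A word with fewer than two
occurrences of new letters has no certificate. Hence
\[
 j(x)\subseteq j(z)\iff[x][z']\in D\iff xz'\le d\iff x\le z,
\]
and $j$ is a full embedding.

For closed sets $P,Q$, Lemma~\ref{lem:preserve} shows that
$PQ[d]\subseteq D$ implies $QP[d]\subseteq D$, and that $PQ[k]\subseteq D$
implies $QP[k][k]\subseteq D$. The elements $d$ and $k$ of $M$ are $j(d)$ and
$j(k)$. By Lemma~\ref{lem:phase}, these implications are therefore
\eqref{eq:U} and \eqref{eq:K} for $M$.

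The words $X[c]$ and $[b]Y$ have value $bc>d$ and no certificate, so they lie
outside $D$. The word $XY$ lies in $D$, since marking both letters gives the
covalue $\tilde Y\tilde X=bc>d$. As $c=a'$, these three facts say
\[
 j(a)<\cl X\le\cl Y'<j(b).
\]

If $L$ is commutative, values and covalues do not depend on the order of the
letters. Then neither does membership in $D$, and $M$ is commutative. If $L$
is countable, replace $M$ by the subalgebra generated by $j(L)$ and $\cl X$.
\end{proof}

\section{Standard representation of countable chains}\label{sec:representation}

The following theorem contains \cite[Theorem~7.1]{Wang}.

\begin{theorem}[Standard representation]\label{thm:representation}
Every countable chain in $\KO$, and hence every countable chain in $\KR$,
has a full embedding into a standard chain. If the given chain is
commutative, the standard chain can be chosen commutative.
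\end{theorem}
\begin{proof}
By Lemma~\ref{lem:one-history} it suffices to treat a countable $L_0\in\KO$.
We may assume that $L_0$ has more than one element, since the one-element
chain embeds into the ordered group $\mathbb Z$ with $e=d=0$.

Given a countable $L_n\in\KO$, list its adjacent pairs. Apply
Theorem~\ref{thm:gap} to each in turn, skipping any pair that has already been
separated. The union $L_{n+1}$ of these extensions is a countable member of
$\KO$, and no two elements of $L_n$ are adjacent in it. Thus $\bigcup_nL_n$ is
a countable densely ordered full extension of $L_0$, and
Corollary~\ref{cor:completion} applies. Every step, including the completion,
preserves commutativity.
\end{proof}

\begin{corollary}[Finite axiomatization]\label{cor:finite}
We have $\KR=\KO$. In particular, \eqref{eq:U} and \textup{(H$_{SST}$)} imply
every history condition.
\end{corollary}
\begin{proof}
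One inclusion is Lemma~\ref{lem:one-history}. Conversely, any five elements of
a chain in $\KO$ generate a countable subalgebra. It embeds fully into a
standard chain, so it satisfies each \eqref{eq:H} by Lemma~\ref{lem:dense}.
\end{proof}

\section{Strong standard completeness and the density rule}\label{sec:logic}

We can now deduce \cite[Theorems~8.2 and~8.6]{Wang}, in the same way as there.

\begin{theorem}[Strong standard completeness]\label{thm:main}
For every set $\Theta$ of formulas and every hypersequent $H$,
\[
 \Theta\vdash_{\HR}H\iff\Theta\models_{\Std}H .
\]
The same holds for the calculus whose only history rule is $R_{SST}$.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:sound}. If $\Theta\nvdash_{\HR}H$, take the
countable countermodel of Theorem~\ref{thm:countermodel} and compose its
valuation with the embedding of Theorem~\ref{thm:representation}. A full
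embedding preserves and reflects the truth of each sequent, so
$\Theta\not\models_{\Std}H$.

For the smaller calculus, the proof of Theorem~\ref{thm:countermodel} gives a
countable countermodel satisfying \eqref{eq:U} and (H$_{SST}$). It lies in
$\KO$ by Lemma~\ref{lem:one-history}, and the argument is unchanged.
\end{proof}

The density rule is
\[
 \frac{G\mid\seq{\Gamma,\rho}\mid\seq{\rho',\Delta}}{G\mid\seq{\Gamma,\Delta}}
 \;\mathrm{Den},
\]
where neither the variable $\rho$ nor its dual occurs in the conclusion.

\begin{corollary}[Density elimination]\label{cor:den}
From a derivation of $H$ in $\HR+\mathrm{Den}$ without assumptions, one can
compute a derivation of $H$ in $\HR$.
\end{corollary}
\begin{proof}
If a valuation in a standard chain falsifies the conclusion of Den, then
$(\Delta^\sharp)'<\Gamma^\sharp$. Giving $\rho$ a value strictly between these
two elements falsifies the premise. So Den preserves validity in $\Std$, and
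$H$ is derivable in $\HR$ by Theorem~\ref{thm:main}. Derivations in $\HR$ can
be listed effectively, and a search through the list finds one of $H$.
\end{proof}

\section{Application to involutive uninorm logic}\label{sec:iul}

An IUL-chain is a commutative chain with constants $\bot$ and $\top$ for its
least and greatest elements. We use the chain completeness theorem of Metcalfe
and Montagna~\cite{MM}: $\Theta\vdash_{\mathsf{IUL}}\varphi$ if and only if
$e\le v(\varphi)$ for every valuation $v$ in an IUL-chain such that
$e\le v(\psi)$ for all $\psi\in\Theta$. The next result is
\cite[Corollaries~9.5--9.6]{Wang}, and the treatment of the bounds is taken
from there.

\begin{corollary}[Standard completeness of IUL]\label{cor:iul}
Every countable IUL-chain with more than one element embeds into an IUL-chain
on $[0,1]$, with the bounds preserved. Hence, in a countable language, IUL is
strongly complete for the IUL-chains on $[0,1]$.
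\end{corollary}
\begin{proof}
The given chain is commutative, so it lies in $\KO$.
Theorem~\ref{thm:representation} gives a full embedding $j$ into a commutative
standard chain. The elements $j(\bot)<j(\top)$ are idempotent and are
interchanged by the involution. So the interval $[j(\bot),j(\top)]$, which
contains $e$ and $d$, is a subalgebra. Rescale it to $[0,1]$.

If $\Theta\nvdash_{\mathsf{IUL}}\varphi$, take a chain countermodel. The values
of all formulas form a countable subalgebra, which has more than one element
because $v(\varphi)<e$. Embedding it gives a countermodel on $[0,1]$.
\end{proof}

\begin{remark}[Scope]
As in \cite{Wang}, Corollary~\ref{cor:den} keeps Cut and gives no bound on the
size of the new derivation. The application to pseudo-uninorm logic in
\cite[Section~10]{Wang} uses the representation theorem only through its
statement, so Theorem~\ref{thm:representation} can be substituted there. The
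Lean development accompanying \cite{Wang} concerns the original constructions;
the present proof has not been machine-checked.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Wang}
S.~Wang, Strong standard completeness of a hypersequent calculus for cyclic
involutive residuated lattices. arXiv:2611.19940 (2026).

\bibitem{MM}
G.~Metcalfe, F.~Montagna, Substructural fuzzy logics. The Journal of Symbolic
Logic 72(3) (2007) 834--864.

\bibitem{CM}
A.~Ciabattoni, G.~Metcalfe, Density elimination. Theoretical Computer Science
403(2--3) (2008) 328--346.

\bibitem{Wang2019}
S.~Wang, A proof of the standard completeness for the involutive uninorm logic.
Symmetry 11(4) (2019) 445.

\bibitem{WangRevised}
S.~Wang, Density elimination for involutive uninorm logic: a revised proof and
Lean formalization. arXiv:2612.03715 (2026).

\bibitem{WangSimplified}
S.~Wang, A simplified proof of density elimination for involutive uninorm logic.
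arXiv:2612.03082 (2026).

\bibitem{WangPseudo}
S.~Wang, Density elimination for weakly commutative pseudo-uninorm logic: a
correction and an explicit theory-level completeness proof. arXiv:2611.31751
(2026).

\bibitem{JM}
S.~Jenei, F.~Montagna, A proof of standard completeness for Esteva and Godo's
logic MTL. Studia Logica 70(2) (2002) 183--192.

\bibitem{MT}
G.~Metcalfe, C.~Tsinakis, Density revisited. Soft Computing 21(1) (2017)
175--189.

\bibitem{BT}
P.~Baldi, K.~Terui, Densification of FL chains via residuated frames. Algebra
Universalis 75(2) (2016) 169--195.

\bibitem{GH}
N.~Galatos, R.~Hor\v{c}\'ik, Densification via polynomials, languages, and
frames. Journal of Pure and Applied Algebra 226(3) (2022) 106852.

\bibitem{Girard}
J.-Y.~Girard, Linear logic. Theoretical Computer Science 50(1) (1987) 1--101.

\bibitem{Yetter}
D.N.~Yetter, Quantales and (noncommutative) linear logic. The Journal of
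Symbolic Logic 55(1) (1990) 41--64.

\bibitem{Jenei}
S.~Jenei, Densification in classes of involutive commutative residuated
lattices. Studia Logica (2025), doi:10.1007/s11225-025-10190-0.

\end{thebibliography}
\end{document}
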